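\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\WW{\mathbb W}
\newcommand\ZZ{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\cR{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Asymptotic normality and efficiency of MLE for partially observed diffusions, with application to a latent price model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum likelihood estimator (MLE) in an ergodic partially observed diffusion whose parameter ranges over a compact subset of $\RR^p$. Under identifiability conditions, we prove that it is strongly consistent, that its error is sub-Gaussian on the scale $T^{-1/2}$, and that it is asymptotically normal and efficient. All hypotheses concern the fully observed diffusion, and no stability of the filter is used. The result covers dissipative signals in $\RR^d$ with unbounded observation functions, and signals on a torus with measurable drifts. In both cases the noises may be correlated and the parameter may enter the diffusion coefficient of the signal. In the latent price model of Nadtochiy and Yin, we show that the order flow alone identifies all three parameters and that all of the above conclusions hold.
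\end{abstract}

\section{Introduction}

Suppose that a diffusion $X$ is hidden, that a noisy integral $Y$ of a function of $X$ is recorded on $[0,T]$, and that the coefficients depend on an unknown parameter $\theta$. For regular models with independent observations, the maximum likelihood estimator (MLE) is consistent, its error is asymptotically Gaussian, and its asymptotic variance is the smallest possible. The purpose of this paper is to prove all three properties, as $T\to\infty$, for nonlinear partially observed diffusions of the form \eqref{eq:X}--\eqref{eq:Y}.

The general results known to us for such models give the first property only. Nadtochiy and Yin \cite[Theorem 1]{NY} prove consistency for a finite parameter set and a bounded observation function, under a separation condition on the stationary laws of the fully observed system. Ekren and Nadtochiy \cite[Theorem 1]{EN} prove consistency in probability for a compact parameter set. They require an elliptic signal on a torus, independent noises, $C^1$ signal coefficients and a $C^2$ observation function. Neither theorem gives a rate. Asymptotic normality is available in linear Gaussian models (see \cite{Kutoyants} and the recent work \cite{GG}). Chigansky \cite{Chigansky} proves it for finite-state signals, under conditions stated in terms of the long-time behavior of the filter and of its derivative.

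More is known in discrete time. Local asymptotic normality of finite-state hidden Markov models is proved in \cite{BR}, and asymptotic normality of the MLE in \cite{BRR}. The latter is extended in \cite{JP}, \cite{DMR} to transition densities that are bounded above and away from zero. For general state spaces, Douc, Moulines, Olsson and van Handel \cite{DMOH} prove consistency and leave asymptotic normality open. The recent paper \cite{HLY} treats discrete-time latent Markov models through the ergodicity of an enlarged chain which contains the filter and its derivative.

The usual route to asymptotic normality writes the log-likelihood and its derivatives as additive functionals of the filter. One then needs the filter and its derivatives to forget their initial conditions at a sufficient rate, also under wrong parameter values. Such estimates are hard to obtain on an unbounded state space or with correlated noises. Their absence is the reason given in \cite{EN} for working on a torus. We do not analyze the filter at all.

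This paper makes two contributions. The first is Theorem \ref{thm:general}, in Section \ref{se:general}. It gives strong consistency with exponentially small error probabilities, local asymptotic normality, a criterion for the invertibility of the Fisher information, a sub-Gaussian bound on $\sqrt T(\hat\theta_T-\theta_0)$, and the asymptotic normality and efficiency of the MLE $\hat\theta_T$. As in \cite{NY}, the hypotheses involve only the fully observed diffusion. Proposition \ref{prop:classes} verifies the ergodicity and regularity hypotheses from the coefficients, both on a torus and in $\RR^d$. These conclusions have a price: we need a nondegenerate signal and a smooth dependence on a finite-dimensional parameter. Hence the degenerate models allowed in \cite[Theorem 1]{NY}, and the merely continuous parametrizations allowed in \cite{EN}, are not covered.

The new ingredient is the proof of local asymptotic normality. If the signal is revealed once every $K$ units of time, the data form a Markov chain, whose likelihood is easy to expand. The Fisher information of a time block with revealed endpoints is subadditive in the length of the block. By Pythagoras' theorem, this forces the score, for large $K$, to be nearly the same as if only $X_0$ and $X_T$ were revealed. A contiguity argument then removes these last two values.

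The other tools are known. We pass from likelihood ratios to the MLE by the method of Ibragimov and Khasminskii \cite{IK}, which is also used in \cite{Chigansky}. Separating parameters by averages of observed test functionals is an idea found in \cite{DMOH} and \cite{NY}. Deducing local asymptotic normality from that of a more informative experiment goes back to Le Cam and Yang \cite{LY}. Revealing a hidden state to get monotone bounds is familiar from the study of entropy rates \cite{Birch}.

The second contribution, in Section \ref{se:latent}, concerns the latent price model of market microstructure which motivated \cite{NY}. Its drift is discontinuous and its noises are correlated, so \cite{EN} does not apply. Theorem 2 of \cite{NY} proves consistency in this model under three restrictions: the parameter set is finite, a certain function is assumed to be invertible, and one combination of the parameters is obtained separately from the quoted prices. Theorem \ref{thm:latent} removes all three and adds asymptotic normality and efficiency.

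\section{Asymptotic normality of MLE for partially observed diffusions}
\label{se:general}

Let $E$ be $\RR^d$ or the torus $\TT^d=\RR^d/\ZZ^d$. The signal $X$, in $E$, and the observation $Y$, in $\RR^m$, solve
\begin{align}
dX_t&=b(\theta;X_t)\,dt+\sigma(\theta;X_t)\,dB_t+\rho(\theta;X_t)\,dW_t,\label{eq:X}\\
dY_t&=h(\theta;X_t)\,dt+dW_t,\qquad Y_0=0,\label{eq:Y}
\end{align}
where $B$ and $W$ are independent standard Brownian motions. The model of \cite{NY} takes this form once $Y$ is normalized and the signal noise is regressed on $W$. The parameter lies in a bounded convex open set $O\subset\RR^p$. The coefficients are Borel and locally bounded in $x$, and we assume weak existence and uniqueness from every starting point. We write $\PP^\theta_\nu$ for the law of $(X,Y)$ when $X_0\sim\nu$, and $\PP^\theta_x$ when $\nu=\delta_x$. The letters $c,C$ denote positive constants which may change from line to line.

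Let $\mathcal C$ be the space of continuous $\RR^m$-valued paths on $[0,1]$ starting at zero, and let $\WW$ denote the Wiener measure. For $k\geq1$, put
$$
\eta_k:=(Y_{k-1+t}-Y_{k-1})_{t\in[0,1]},\qquad \xi_k:=(X_k,\eta_k),\qquad \cF_k:=\sigma(X_0,\xi_1,\ldots,\xi_k).
$$
The law of $\xi_k$ given $\cF_{k-1}$ depends only on $X_{k-1}$. For $z=(x',y)\in E\times\mathcal C$, we abbreviate $dx'\,\WW(dy)$ to $dz$. Let $P_\theta f(x):=\EE^\theta_x f(X_1)$.

\begin{ass}\label{ass:erg}
There exist a Borel function $V:E\to[1,\infty)$ and $P_\theta$-invariant probability measures $\pi_\theta$ such that $\pi_\theta(V)\leq C$ and
$$
|P_\theta^nf-\pi_\theta(f)|\leq Ce^{-cn}V\quad\text{for all }\theta\in O,\ n\geq0\text{ and Borel }f\text{ with }|f|\leq V.
$$
\end{ass}

\begin{ass}\label{ass:reg}
Under $\PP^\theta_x$, the law of $\xi_1$ is $q_\theta(x,z)\,dz$, with a strictly positive Borel function $q_\theta$. For each $x$, the map $\theta\mapsto q_\theta(x,\cdot)\in L^1(dz)$ is continuously differentiable, with gradient $s_\theta(x,\cdot)q_\theta(x,\cdot)$ for a Borel function $s_\theta$. For some $r>\max(p,3)$,
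$$
\int|s_\theta(x,z)|^r q_\theta(x,z)\,dz\leq CV(x),\qquad \theta\in O,\ x\in E.
$$
\end{ass}

The next proposition, proved in the Appendix, gives two classes of models which satisfy these assumptions.

\begin{proposition}\label{prop:classes}
Let the coefficients be defined for $\theta$ in a neighborhood of $\overline O$, and let $a:=\sigma\sigma^\top\geq cI$. Assumptions \ref{ass:erg} and \ref{ass:reg} hold in each of the following cases.
\begin{itemize}
\item[(P)] $E=\TT^d$, $\rho$ does not depend on $x$, $a$ is Lipschitz in $x$, and $b,h$ are bounded and Borel in $x$. The map $\theta\mapsto(a,\rho,b,h)$ is $C^\infty$, with the Lipschitz norm on $a$ and the supremum norm on $b,h$. Here $V\equiv1$.
\item[(D)] $E=\RR^d$, the coefficients are $C^\infty$ in $(\theta,x)$, $\sigma$ and $\rho$ are bounded, and $x\cdot b(\theta;x)\leq C-c|x|^2$. Every partial derivative of $b-\rho h$, $\sigma$, $\rho$, $h$ which contains at least one differentiation in $x$ is bounded. Here $V(x)=e^{\epsilon|x|^2}$, with any sufficiently small $\epsilon>0$.
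\end{itemize}
\end{proposition}

Fix a compact set $\Theta\subset O$, a true value $\theta_0\in\Theta$, and a probability measure $\nu$ with $\nu(V)<\infty$. Since $q_\theta>0$, the restriction of $\PP^\theta_\nu$ to $\cF^Y_T$ is equivalent to $\WW$. Its density $L_T(\theta)$ is the likelihood. Lemma \ref{le:osc} provides a version that is continuous in $(T,\theta)$. An MLE is any measurable selection
$$
\hat\theta_T\in\operatorname{argmax}_{\theta\in\Theta}L_T(\theta).
$$

A \emph{test functional} is a bounded Borel function $\phi=\phi(\eta_1,\ldots,\eta_K)$, with any $K\geq1$. Its stationary mean
$$
F_\phi(\theta):=\EE^\theta_{\pi_\theta}\phi
$$
is a $C^1$ function of $\theta$, by Lemma \ref{le:means}. The parameters which produce the same stationary law of $Y$ as $\theta_0$ form the set
$$
\Theta_0:=\{\theta\in\Theta:\ F_\phi(\theta)=F_\phi(\theta_0)\text{ for all test functionals }\phi\}.
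$$
The identifiability condition $\Theta_0=\{\theta_0\}$ has the following first-order analogue:
\begin{equation}\label{eq:span}
\text{the vectors }\nabla F_\phi(\theta_0),\text{ over all test functionals }\phi,\text{ span }\RR^p.
\end{equation}

\begin{theorem}\label{thm:general}
Let Assumptions \ref{ass:erg} and \ref{ass:reg} hold, and let $\nu_0$ be any probability measure on $E$.
\begin{enumerate}[label=(\roman*)]
\item We have $\dist(\hat\theta_T,\Theta_0)\to0$, $\PP^{\theta_0}_{\nu_0}$-a.s. For each $\varepsilon>0$, there are $c,C>0$ such that
$$
\PP^{\theta_0}_\nu\big(\dist(\hat\theta_t,\Theta_0)\geq\varepsilon\text{ for some }t\geq T\big)\leq Ce^{-cT},\qquad T\geq1.
$$
\item There exist a matrix $J\geq0$ and $\cF^Y_T$-measurable vectors $\Delta_T$ such that, under $\PP^{\theta_0}_{\nu_0}$, $\Delta_T\Rightarrow N(0,J)$ and, for each $R>0$,
$$
\sup_{|u|\leq R}\left|\log\frac{L_T(\theta_0+u/\sqrt T)}{L_T(\theta_0)}-u\cdot\Delta_T+\frac12u^\top Ju\right|\to0\quad\text{in probability.}
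$$
\item The matrix $J$ is invertible if and only if \eqref{eq:span} holds.
\item If $\Theta_0=\{\theta_0\}$ and \eqref{eq:span} holds, then
\begin{equation}\label{eq:subG}
\PP^{\theta_0}_\nu\Big(\sup_{T\leq t\leq2T}\sqrt T\,|\hat\theta_t-\theta_0|>R\Big)\leq Ce^{-cR^2},\qquad T\geq1,\ R>0.
\end{equation}
If, in addition, $\theta_0$ is an interior point of $\Theta$, then, under $\PP^{\theta_0}_{\nu_0}$,
$$
\sqrt T(\hat\theta_T-\theta_0)=J^{-1}\Delta_T+o_P(1)\ \Rightarrow\ N(0,J^{-1}).
$$
When $\nu_0=\nu$, all moments converge as well.
\end{enumerate}
\end{theorem}

We discuss the statement before turning to the proof. The true initial law $\nu_0$ need not equal the law $\nu$ used to compute the likelihood. The matrix $J$ depends on neither, and it is given by \eqref{eq:J} below. By \eqref{eq:subG} and the Borel--Cantelli lemma, $|\hat\theta_T-\theta_0|=O(\sqrt{\log\log T/T})$ a.s.

Parts (ii) and (iv) say that the MLE is asymptotically efficient in the sense of H\'ajek and Le Cam. Indeed, by Le Cam's third lemma, the centered and scaled MLE has the same limit $N(0,J^{-1})$ under all local alternatives $\theta_0+u/\sqrt T$. By the convolution theorem, the limit law of any estimator with this invariance is the convolution of $N(0,J^{-1})$ with another law (see \cite[Chapter II]{IK}).

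The two identifiability conditions can be checked without the filter. Suppose that $h$ is bounded and that the test processes $Y^\lambda$ satisfy the two conditions of \cite[Theorem 1]{NY}. Then the a.s.\ limits of $T^{-1}\int_0^Tf(Y^\lambda_t)\cdot dY_t$ separate the parameters. By \eqref{eq:equiv} below, these limits do not depend on the initial law, so $\Theta_0=\{\theta_0\}$. Alternatively, in cases (P) and (D), both conditions can be checked on the moments of $Y$ (see Remark \ref{rem:poly}).

For example, consider the estimation of the temperature $\theta>0$ in
$$
dX_t=-\nabla G(X_t)\,dt+\sqrt{2\theta}\,dB_t,\qquad dY_t=\tanh G(X_t)\,dt+dW_t.
$$
Here $G:\RR^d\to\RR$ is a smooth, possibly non-convex, potential with bounded derivatives of order two and higher, and $x\cdot\nabla G\geq c|x|^2-C$. This model is in class (D), and $\pi_\theta\propto e^{-G/\theta}$. The stationary mean of $Y_1$ has the derivative $\theta^{-2}\operatorname{Cov}_{\pi_\theta}(G,\tanh G)>0$, so both identifiability conditions hold.

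\begin{remark}
At integer times, the proof uses only Assumptions \ref{ass:erg} and \ref{ass:reg}, with no reference to the nature of $(\mathcal C,\WW)$. It therefore applies to discrete-time hidden Markov models on $\RR^d$ which satisfy these assumptions, without the uniform lower bound on the transition density required in \cite{JP}, \cite{DMR}. Under such a lower bound, an analogue of part (iii) is due to Douc \cite{Douc}.
\end{remark}

The rest of this section contains the proof of Theorem \ref{thm:general}. We write
$$
\PP:=\PP^{\theta_0}_\nu,\qquad Z_t(\theta):=L_t(\theta)/L_t(\theta_0).
$$
Two facts are used repeatedly. First, Assumption \ref{ass:erg} gives $P^n_\theta V\leq CV$ for all $n$. Second, the law of $\xi_1$ is equivalent to $dz$ for every initial law. Hence, for a fixed $\theta$,
\begin{equation}\label{eq:equiv}
\text{all measures }\PP^\theta_{\nu_0}\text{ are equivalent on }\sigma(\xi_1,\xi_2,\ldots)\supset\cF^Y_\infty.
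\end{equation}
In particular, convergence of functionals of $Y$, a.s.\ or in probability, needs to be proved for one initial law only.

\subsection{Bounds on the likelihood ratio}

Define
$$
f_n(\theta):=\prod_{k=1}^nq_\theta(X_{k-1},\xi_k),\qquad S_n(\theta):=\sum_{k=1}^ns_\theta(X_{k-1},\xi_k).
$$
Then $f_n(\theta)$ is the density of $\PP^\theta_\nu$ on $\cF_n$ with respect to $\nu\otimes dz^{\otimes n}$. The following lemma holds for every $\nu$ with $\nu(V)<\infty$.

\begin{lemma}\label{le:hell}
The map $\theta\mapsto f_n(\theta)\in L^1$ is $C^1$, with gradient $S_n(\theta)f_n(\theta)$, and
\begin{equation}\label{eq:burk}
\EE^\theta_\nu|S_n(\theta)|^r\leq C\nu(V)\,n^{r/2}.
\end{equation}
Let $\cG\subset\cF_n$ be a $\sigma$-field, and let $g_\theta$ be the densities of $\PP^\theta_\nu|_{\cG}$ with respect to a measure $\QQ$. Then
\begin{equation}\label{eq:hell}
\int\big|g_\theta^{1/r}-g_{\theta'}^{1/r}\big|^r\,d\QQ\leq C\nu(V)\,n^{r/2}|\theta-\theta'|^r.
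\end{equation}
\end{lemma}

\begin{proof}
Assume that the first claim holds for $n-1$, and consider the $L^1$-valued map $(\theta,\theta')\mapsto f_{n-1}(\theta)q_{\theta'}(X_{n-1},\xi_n)$. We have $\|q_{\theta'}(x,\cdot)\|_1=1$ and $\|\nabla q_{\theta'}(x,\cdot)\|_1\leq CV^{1/2}(x)$. The map $\theta\mapsto f_{n-1}(\theta)V^{1/2}(X_{n-1})$ is continuous in $L^1$, by the Cauchy--Schwarz inequality and $P_\theta^{n-1}V\leq CV$. Dominated convergence now shows that both partial gradients exist and are jointly continuous. Setting $\theta'=\theta$ completes the induction.

Since $\int s_\theta q_\theta\,dz=0$, the process $S_n(\theta)$ is a $\PP^\theta_\nu$-martingale. The $r$-th moments of its increments are at most $C\nu(V)$, so Burkholder's inequality gives \eqref{eq:burk}.

Let $\theta_t:=\theta+t(\theta'-\theta)$. The curve $f_n(\theta_t)$ has a version which is absolutely continuous in $t$. Apply the chain rule to $(f_n(\theta_t)+\delta)^{1/r}$ and let $\delta\downarrow0$. This gives, almost everywhere,
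$$
\big|f_n(\theta)^{1/r}-f_n(\theta')^{1/r}\big|\leq|\theta-\theta'|\int_0^1|S_n(\theta_t)|\,f_n(\theta_t)^{1/r}\,dt.
$$
Together with \eqref{eq:burk}, this proves \eqref{eq:hell} for $\cG=\cF_n$.

The function $(v,w)\mapsto|v^{1/r}-w^{1/r}|^r$ on $\RR_+^2$ is homogeneous of degree one. It is also convex, because its $v$-derivative at $w=1$, equal to $\operatorname{sign}(v-1)|1-v^{-1/r}|^{r-1}$, is increasing. Thus the left side of \eqref{eq:hell} does not depend on $\QQ$ and, by Jensen's inequality, can only decrease when $\cF_n$ is replaced by $\cG$.
\end{proof}

\begin{lemma}\label{le:osc}
The likelihood has a version that is continuous on $[0,\infty)\times O$. If $T\geq1$ and $D\subset O$ is a closed cube of side $\ell/\sqrt T$, then
\begin{equation}\label{eq:osc}
\PP\Big(\sup_{t\leq2T}\osc_DZ_t^{1/r}\geq\delta\Big)\leq C(\ell/\delta)^r,\qquad\delta>0.
\end{equation}
\end{lemma}

\begin{proof}
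Let $(\QQ,g)$ be either $(\WW,L)$ or $(\PP,Z)$. For each $\theta$, the process $g_t(\theta)$ is a continuous $\QQ$-martingale in the filtration of $Y$. At first, we take oscillations over rational points only.

We use Kolmogorov's criterion in the following form: if a random field $H$ on $[0,1]^p$ satisfies $\EE|H(u)-H(v)|^r\leq A|u-v|^r$ with $r>p$, then $\EE(\osc H)^r\leq C_{p,r}A$. After rescaling, \eqref{eq:hell} with $n=\lceil2T\rceil$ gives $\EE_\QQ(\osc_Dg_{2T}^{1/r})^r\leq C\ell^r$. By the convexity noted above, the maximum of $|g_t(\theta)^{1/r}-g_t(\theta')^{1/r}|^r$ over finitely many pairs $(\theta,\theta')$ is a submartingale. Doob's inequality therefore yields \eqref{eq:osc} for $(\QQ,g)$.

Apply this bound for $(\WW,L)$ to the at most $C2^{kp}$ dyadic cubes of side $2^{-k}$ contained in $O$, with $\delta=2^{-k(r-p)/(2r)}$. The total probability is summable in $k$. Hence, a.s., the functions $L_t^{1/r}$, $t\leq2T$, are locally uniformly equicontinuous on the rational points of $O$. Their extension is jointly continuous. It defines a version of $L$, since $L_t(\theta)$ is continuous in $\theta$ in $L^1(\WW)$.
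\end{proof}

For a functional $\phi=\phi(\eta_1,\ldots,\eta_K)$, define $\|\phi\|_*^2:=\sup_{\theta,x}\EE^\theta_x\phi^2/V(x)$. Note that $\|\phi\|_*\leq\sup|\phi|$.

\begin{lemma}\label{le:means}
For any test functional $\phi$, we have $F_\phi\in C^1(O)$ and
\begin{equation}\label{eq:gradF}
\big|\nabla F_\phi(\theta)-\EE^\theta_{\pi_\theta}[\phi\,S_K(\theta)]\big|\leq C\|\phi\|_*,
\end{equation}
where $C$ does not depend on $\phi$, $K$ or $\theta$.
\end{lemma}

\begin{proof}
Normalize $\|\phi\|_*=1$ and put $\bar\phi_\theta(x):=\EE^\theta_x\phi$, so that $|\bar\phi_\theta|\leq V^{1/2}$. The Cauchy--Schwarz inequality for the measure $|P^j_\theta(x,\cdot)-\pi_\theta|$ gives $|P_\theta^j\bar\phi_\theta-F_\phi(\theta)|\leq Ce^{-cj/2}V^{1/2}$. Consequently, the functions
$$
\Psi_\theta(x):=\EE^\theta_x[\phi S_K(\theta)],\qquad
\Psi_{\theta,j}(x):=\EE^\theta_x\Big[s_\theta(x,\xi_1)\big(P^j_\theta\bar\phi_\theta(X_1)-F_\phi(\theta)\big)\Big]
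$$
satisfy $|\Psi_\theta|\leq C\sqrt K\,V$ and $|\Psi_{\theta,j}|\leq Ce^{-cj/2}V$.

Fix $x$. The functions $F^N(\theta):=\EE^\theta_x\phi(\eta_{N+1},\ldots,\eta_{N+K})$ converge to $F_\phi$. They are $C^1$ by Lemma \ref{le:hell}. The Markov property and $\int s_\theta q_\theta\,dz=0$ give
$$
\nabla F^N(\theta)=P^N_\theta\Psi_\theta(x)+\sum_{j=0}^{N-1}P_\theta^{N-1-j}\Psi_{\theta,j}(x).
$$
By Assumption \ref{ass:erg}, this converges to $\pi_\theta(\Psi_\theta)+\sum_{j\geq0}\pi_\theta(\Psi_{\theta,j})$, uniformly in $\theta$. Both claims follow.
\end{proof}

\begin{remark}\label{rem:poly}
By \eqref{eq:burk} and \eqref{eq:gradF}, $\|F_\phi\|_{C^1}\leq C\sqrt K\|\phi\|_*$. In cases (P) and (D), any polynomial $\phi$ in $Y_{t_1},\ldots,Y_{t_k}$ satisfies $\EE^\theta_x\phi^4\leq CV(x)$. Its truncations then converge to it in $\|\cdot\|_*$, and their means converge to $F_\phi$ in $C^1$. Thus, adding polynomials to the test functionals changes neither $\Theta_0$ nor the span in \eqref{eq:span}.
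\end{remark}

The proof of the next lemma is an elementary form of the operator perturbation method of Nagaev \cite{Nagaev}. A related concentration inequality is proved in \cite{DMOH}.

\begin{lemma}\label{le:aff}
For any test functional $\phi$, there are $c,C>0$ such that
$$
\EE\sqrt{Z_T(\theta)}\leq C\exp\big(-cT|F_\phi(\theta)-F_\phi(\theta_0)|^2\big),\qquad\theta\in O,\ T\geq1.
$$
\end{lemma}

\begin{proof}
We may assume that $|\phi|\leq1/2$. By increasing $K$, we may also assume that $Ce^{-cK}\leq1/4$ for the constants of Assumption \ref{ass:erg}. Fix $\theta$ and consider the operators
$$
\cR_\lambda f(x):=\EE^\theta_x\big[e^{\lambda(\phi-F_\phi(\theta))}f(X_K)\big],\qquad|\lambda|\leq1,
$$
on the space with the norm $\|f\|_V:=\sup|f|/V$. We have $\cR_0=P_\theta^K$, $\|\cR_\lambda-\cR_0\|\leq C|\lambda|$ and $\pi_\theta(\cR_\lambda1)\leq1+C\lambda^2$. Put $a_N:=\pi_\theta(\cR_\lambda^N1)$ and $b_N:=\|\cR^N_\lambda1-a_N\|_V$. Apply $\cR_\lambda$ to the decomposition $\cR_\lambda^N1=a_N+(\cR_\lambda^N1-a_N)$. With a constant $C_1$ independent of $\theta$, we get
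$$
a_{N+1}\leq(1+C_1\lambda^2)a_N+C_1|\lambda|b_N,\qquad b_{N+1}\leq\tfrac14b_N+C_1|\lambda|(a_N+b_N).
$$
Let $C_1|\lambda|\leq1/4$ and $A:=1+(C_1+2C_1^2)\lambda^2$. By induction, $a_N\leq A^N$ and $b_N\leq2C_1|\lambda|A^N$. Hence $\nu(\cR^N_\lambda1)\leq Ce^{C\lambda^2N}$.

Let $\phi^{(N)}$ be the average of $\phi$ over the first $N$ consecutive blocks of length $K$. Then $\nu(\cR^N_\lambda1)=\EE^\theta_\nu\exp(\lambda N(\phi^{(N)}-F_\phi(\theta)))$. Chernoff's bound gives
$$
\PP^\theta_\nu\big(|\phi^{(N)}-F_\phi(\theta)|\geq\delta\big)\leq Ce^{-cN\delta^2},\qquad\theta\in O,\ 0\leq\delta\leq1.
$$
The lemma is trivial for $T<K$. Otherwise, take $N=\lfloor T/K\rfloor$, $\delta=|F_\phi(\theta)-F_\phi(\theta_0)|/2$, and $\Omega':=\{|\phi^{(N)}-F_\phi(\theta_0)|\geq\delta\}$. By the Cauchy--Schwarz inequality,
$$
\EE\sqrt{Z_T(\theta)}\leq\PP(\Omega')^{1/2}+\big(1-\PP^\theta_\nu(\Omega')\big)^{1/2}\leq Ce^{-cN\delta^2}.
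$$
Since $N\geq T/(2K)$, this is the claimed bound.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $T,R\geq1$, and let $\Theta'\subset\Theta$ be a compact set of diameter at most $R/\sqrt T$. If $\EE\sqrt{Z_T(\theta)}\leq\delta$ for all $\theta\in\Theta'$, then
$$
\PP\big(\hat\theta_t\in\Theta'\text{ for some }t\in[T,2T]\big)\leq CR^p\delta^{1-p/r}.
$$
\end{proposition}

\begin{proof}
We may assume that $\delta\leq1$. Fix $\ell_0\in(0,1]$ so small that all cubes of side $\ell_0$ meeting $\Theta$ lie in $O$. Put $\ell:=\ell_0\delta^{1/r}$. Cover $\Theta'$ by at most $C(R/\ell)^p$ cubes $D$ of side $\ell/\sqrt T$, each containing a point $\theta_D\in\Theta'$.

We always have $Z_t(\hat\theta_t)\geq1$. So, if $\hat\theta_t\in D$, then either $Z_t(\theta_D)\geq2^{-r}$ or $\osc_DZ_t^{1/r}\geq1/2$. Since $\sqrt{Z_t(\theta_D)}$ is a supermartingale, the first alternative occurs for some $t\geq T$ with probability at most $2^{r/2}\delta$. By \eqref{eq:osc}, the second occurs for some $t\leq2T$ with probability at most $C\delta$. Summing over the cubes completes the proof.
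\end{proof}

\subsection{Local asymptotic normality}

In this subsection we prove part (ii) of Theorem \ref{thm:general}. Write $\pi$, $q$, $S_n$ for $\pi_{\theta_0}$, $q_{\theta_0}$, $S_n(\theta_0)$, and put $\bar\PP:=\PP^{\theta_0}_\pi$. Under $\bar\PP$, the sequence $(X_{k-1},\xi_k)$ is stationary and mixing, so its blocks of any fixed length form an ergodic sequence.

\medskip
{\bf Step 1}. We define $J$ and approximate the score with revealed endpoints by a martingale. For integers $0\leq k<n$, let
$$
\cG_{k,n}:=\sigma(X_k,\eta_{k+1},\ldots,\eta_n,X_n),\quad U_{k,n}:=\bar\EE[S_n-S_k\,|\,\cG_{k,n}],\quad I_n:=\bar\EE\,U_{0,n}U_{0,n}^\top.
$$
By stationarity, $U_{k,n}=\mathsf U_{n-k}(X_k,\eta_{k+1},\ldots,\eta_n,X_n)$ for a Borel function $\mathsf U_{n-k}$. By the Markov property,
$$
\bar\EE[U_{k,n}\,|\,\cF_k]=\bar\EE[U_{k,n}\,|\,X_k]=\bar\EE[S_n-S_k\,|\,X_k]=0.
$$

Consider a partition $0=t_0<\cdots<t_l=n$ by integers. Once $X_{t_0},\ldots,X_{t_l}$ and $\eta_1,\ldots,\eta_n$ are fixed, the density $f_n$ factorizes over the blocks of the partition. Hence
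$$
\bar\EE\Big[S_n\,\Big|\,\bigvee_j\cG_{t_{j-1},t_j}\Big]=\sum_jU_{t_{j-1},t_j}.
$$
The conditioning $\sigma$-field contains $\cG_{0,n}$, so $U_{0,n}$ is the orthogonal projection of this sum onto $L^2(\cG_{0,n})$. The summands are orthogonal, and therefore
\begin{equation}\label{eq:pyth}
\operatorname{Cov}\Big(\sum_jU_{t_{j-1},t_j}-U_{0,n}\Big)=\sum_jI_{t_j-t_{j-1}}-I_n.
\end{equation}
In particular, $n\mapsto v^\top I_nv$ is subadditive for each $v\in\RR^p$. Fekete's lemma and polarization show that the limit
\begin{equation}\label{eq:J}
J:=\lim_{n\to\infty}I_n/n
\end{equation}
exists. For $K\geq1$, put
$$
M^K_n:=\frac1{\sqrt n}\sum_{j=2}^{\lfloor n/K\rfloor-1}U_{(j-1)K,jK}.
$$
The limits of summation are chosen so that $M^K_n$ involves neither $X_0$ nor $X_n$. Apply \eqref{eq:pyth} to the partition $0,K,\ldots,(\lfloor n/K\rfloor-1)K,n$. For fixed $K$, its first and last blocks contribute $O(1)$ in $L^2$. Thus
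\begin{equation}\label{eq:approx}
\lim_{n\to\infty}\bar\EE\big|M_n^K-U_{0,n}/\sqrt n\big|^2=\operatorname{tr}(I_K/K-J),
\end{equation}
and the right side vanishes as $K\to\infty$.

\medskip
{\bf Step 2}. We remove the endpoints. Let $X'$ and $X''$ have the law $\pi$ and be independent of each other and of $(X,Y)$. Let $\omega_n:=(X_0,\xi_1,\ldots,\xi_n)$, and let $\omega_n'$ be the same vector with $X_0$ and $X_n$ replaced by $X'$ and $X''$. The measure $\pi=\pi P_{\theta_0}$ has a Lebesgue density, which we also denote by $\pi$. For $n\geq2$ and $z_k=(x_k,y_k)$, the law of $\omega_n'$ has the density
$$
D_n=\frac{\int q(x,z_1)\,\pi(dx)}{q(x_0,z_1)}\cdot\frac{\pi(x_n)\int q(x_{n-1},(x,y_n))\,dx}{q(x_{n-1},z_n)}
$$
with respect to the law of $\omega_n$. Here we use $q>0$. Evaluated at $\omega_n'$, each of the two factors is a.s.\ finite and has a law which does not depend on $n$. So $D_n(\omega_n')$ is tight. It follows that
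$$
\bar\PP(\omega_n'\in\cdot\,)\leq A\,\bar\PP(\omega_n\in\cdot\,)+\delta(A),\qquad n\geq2,\ A>0,
$$
where $\delta(A):=\sup_n\bar\PP(D_n(\omega_n')>A)\to0$ as $A\to\infty$.

The variable $M^K_n$ takes the same value at $\omega_n$ and at $\omega_n'$. Hence the last inequality and \eqref{eq:approx} give, for each $\varepsilon>0$,
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\bar\PP\Big(\big|M^K_n-\mathsf U_n(X',\eta_1,\ldots,\eta_n,X'')/\sqrt n\big|>\varepsilon\Big)=0.
$$
Using \eqref{eq:approx} once more, we obtain
$$
\bar\EE\Big[1\wedge n^{-1/2}\big|\mathsf U_n(X',\eta_1,\ldots,\eta_n,X'')-U_{0,n}\big|\Big]\to0.
$$
By Fubini's theorem, this remains true when $(X',X'')$ is replaced by suitable deterministic points $(x_n',x_n'')$. With $n=\lfloor T\rfloor$, define
$$
\Delta_T:=n^{-1/2}\,\mathsf U_n(x_n',\eta_1,\ldots,\eta_n,x_n''),\qquad M^K_T:=M^K_n.
$$
Then $\Delta_T$ is $\cF^Y_T$-measurable, and
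\begin{equation}\label{eq:DeltaU}
\Delta_n-U_{0,n}/\sqrt n\to0\quad\text{in probability under }\bar\PP.
\end{equation}
Both $M_T^K$ and $\Delta_T$ are functions of $(\xi_k)_{k\geq1}$. By \eqref{eq:equiv}, \eqref{eq:approx} and \eqref{eq:DeltaU}, for every $\nu_0$,
\begin{equation}\label{eq:DeltaM}
\lim_{K\to\infty}\limsup_{T\to\infty}\PP^{\theta_0}_{\nu_0}\big(|M^K_T-\Delta_T|>\varepsilon\big)=0.
\end{equation}

The central limit theorem for stationary ergodic martingale differences gives $M^K_T\Rightarrow N(0,I_K/K)$ under $\bar\PP$. The same holds under $\PP^{\theta_0}_{\nu_0}$, because any fixed number of summands is negligible and $\nu_0P^k_{\theta_0}\to\pi$ in total variation. Now \eqref{eq:J} and \eqref{eq:DeltaM} imply that $\Delta_T\Rightarrow N(0,J)$.

\medskip
{\bf Step 3}. We expand the likelihood ratio of the experiment in which $X_0,X_K,X_{2K},\ldots$ are revealed. This is the standard computation for an observed Markov chain. Fix $K$ and $u$, and put $\theta_T:=\theta_0+u/\sqrt T$. Let $\zeta_j$ be the ratio of the conditional densities, under $\theta_T$ and under $\theta_0$, of $(\eta_{(j-1)K+1},\ldots,\eta_{jK},X_{jK})$ given $X_{(j-1)K}$. Below, $j$ runs from $1$ to $\lceil T/K\rceil$. The product $\Lambda^K_T:=\prod_j\zeta_j$ is the density of $\PP^{\theta_T}_\nu$ with respect to $\PP$ on a $\sigma$-field which contains $\cF^Y_T$. Thus
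\begin{equation}\label{eq:cond}
Z_T(\theta_T)=\EE[\Lambda^K_T\,|\,\cF^Y_T].
\end{equation}

We first work under $\bar\PP$. Put $w_j:=r(\zeta_j^{1/r}-1)$. Lemma \ref{le:hell}, with the initial law $\pi$ and $\cG=\cG_{0,K}$, shows that $\sqrt T(\zeta_1-1)\to u\cdot U_{0,K}$ in $L^1$ and that $\sqrt Tw_1$ is bounded in $L^r$. Hence $\sqrt Tw_1\to u\cdot U_{0,K}$ in $L^2$, and
\begin{equation}\label{eq:lyap}
\sum_j\bar\EE\big(|w_j|^3+|w_j|^r\big)\to0.
\end{equation}
Write $\bar\EE_j:=\bar\EE[\,\cdot\,|\,\cF_{(j-1)K}]$ and $v_K:=u^\top I_Ku/K$. Stationarity, the orthogonality of martingale differences and the ergodic theorem give
$$
\sum_j(w_j-\bar\EE_jw_j)-u\cdot M^K_T\to0,\qquad\sum_jw_j^2\to v_K,\qquad\sum_j\bar\EE_jw_j^2\to v_K,
$$
in probability. We also have $\bar\EE_j\zeta_j=1$ and
$$
\zeta_j=(1+w_j/r)^r=1+w_j+\frac{r-1}{2r}w_j^2+O\big(|w_j|^3+|w_j|^r\big).
$$
It follows that $\sum_j\bar\EE_jw_j\to-\frac{r-1}{2r}v_K$. By \eqref{eq:lyap}, $\max_j|w_j|\to0$ in probability, so we may use the expansion $\log\zeta_j=w_j-w_j^2/(2r)+O(|w_j|^3)$. Summing over $j$, we obtain
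\begin{equation}\label{eq:blockLAN}
\log\Lambda^K_T=u\cdot M^K_T-v_K/2+o_P(1).
\end{equation}
This expansion also holds under $\PP$. Indeed, $\zeta_1\to1$ in $L^1(\PP)$ by Lemma \ref{le:hell}, and \eqref{eq:equiv} applies to all the other terms.

\medskip
{\bf Step 4}. We return to the observed experiment and work under $\PP$. Put
$$
\bar Z_T(u):=\exp\big(u\cdot\Delta_T-u^\top Ju/2\big).
$$
By \eqref{eq:J}, \eqref{eq:DeltaM} and \eqref{eq:blockLAN}, we can let $K(T)\to\infty$ so slowly that $\Lambda_T:=\Lambda_T^{K(T)}$ satisfies $\Lambda_T-\bar Z_T(u)\to0$ in probability. The variables $\Lambda_T$ have mean one, and so does their lognormal weak limit. Therefore $\lim_{A\to\infty}\limsup_T\EE(\Lambda_T-A)^+=0$. Since $\bar Z_T(u)$ is $\cF^Y_T$-measurable, \eqref{eq:cond} gives
\begin{align*}
\EE|Z_T(\theta_T)-\Lambda_T|&\leq2\,\EE\big|\Lambda_T-\bar Z_T(u)\wedge A\big|\\
&\leq2\,\EE(\Lambda_T-A)^++2\,\EE\big|\Lambda_T\wedge A-\bar Z_T(u)\wedge A\big|.
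\end{align*}
Let $T\to\infty$ and then $A\to\infty$. We find that $Z_T(\theta_0+u/\sqrt T)-\bar Z_T(u)\to0$ in probability, for each $u$.

Finally, cover $\{|u|\leq R\}$ by at most $C_R\ell^{-p}$ cubes of side $\ell\leq1$. By \eqref{eq:osc}, for large $T$, the function $u\mapsto Z_T(\theta_0+u/\sqrt T)^{1/r}$ oscillates by more than $\delta$ on one of them with probability at most $C_R\ell^{r-p}\delta^{-r}$. This vanishes as $\ell\downarrow0$. Since $\Delta_T$ is tight, the Lipschitz constant of $\bar Z_T^{1/r}$ and the supremum of $1/\bar Z_T$ on any bounded set are bounded in probability. Hence the convergence is uniform over $|u|\leq R$, and we may take logarithms. In view of \eqref{eq:equiv}, part (ii) is proved.

\subsection{Proof of parts (i), (iii) and (iv) of Theorem \ref{thm:general}}

\emph{Part (i)}. The set $\Theta':=\{\theta\in\Theta:\dist(\theta,\Theta_0)\geq\varepsilon\}$ is compact, and the functions $F_\phi$ are continuous. So there are finitely many test functionals $\phi_i$ with $\max_i|F_{\phi_i}(\theta)-F_{\phi_i}(\theta_0)|\geq c$ on $\Theta'$. By Lemma \ref{le:aff},
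\begin{equation}\label{eq:far}
\sup_{\theta\in\Theta'}\EE\sqrt{Z_T(\theta)}\leq Ce^{-cT}.
\end{equation}
Apply Proposition \ref{prop:cover} with $R=C\sqrt T$, and sum the resulting bounds over the intervals $[2^kT,2^{k+1}T]$, $k\geq0$. This gives the exponential estimate, and hence the a.s.\ convergence under $\PP$. By \eqref{eq:equiv}, the convergence holds for every $\nu_0$.

\medskip
\emph{Part (iii)}. Assume \eqref{eq:span}, and choose $\phi_1,\ldots,\phi_p$ such that the vectors $\nabla F_{\phi_i}(\theta_0)$ form a basis. Then $\max_i|F_{\phi_i}(\theta)-F_{\phi_i}(\theta_0)|\geq c|\theta-\theta_0|$ in a neighborhood of $\theta_0$. In this neighborhood, Lemma \ref{le:aff} gives
\begin{equation}\label{eq:near}
\EE\sqrt{Z_T(\theta)}\leq Ce^{-cT|\theta-\theta_0|^2}.
\end{equation}
The variables $\sqrt{Z_T}$ are bounded in $L^2$, so part (ii) implies that $\EE\sqrt{Z_T(\theta_0+u/\sqrt T)}\to e^{-u^\top Ju/8}$. Thus $e^{-u^\top Ju/8}\leq Ce^{-c|u|^2}$ for all $u$, and $J$ is invertible.

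Conversely, let $v\neq0$ be orthogonal to all $\nabla F_\phi(\theta_0)$. Apply \eqref{eq:gradF} to $\phi=\tanh(v\cdot\Delta_n)$, which is $\cG_{0,n}$-measurable. This gives
$$
\big|\bar\EE[\tanh(v\cdot\Delta_n)\,v\cdot U_{0,n}]\big|\leq C|v|.
$$
Divide by $\sqrt n$ and use \eqref{eq:DeltaU}, together with the boundedness of $U_{0,n}/\sqrt n$ in $L^2$. In the limit, $\EE[\mathcal N\tanh\mathcal N]=0$ for $\mathcal N\sim N(0,v^\top Jv)$. Hence $v^\top Jv=0$.

\medskip
\emph{Part (iv)}. Since $\Theta_0=\{\theta_0\}$, the bound \eqref{eq:far} extends \eqref{eq:near} to all $\theta\in\Theta$. Apply Proposition \ref{prop:cover} to the shells $\{\theta\in\Theta:j\leq\sqrt T|\theta-\theta_0|\leq j+1\}$. The probability in \eqref{eq:subG} is then at most $\sum_{j\geq\lfloor R\rfloor}C(j+1)^pe^{-cj^2}$, which proves \eqref{eq:subG}.

In particular, $\hat u_T:=\sqrt T(\hat\theta_T-\theta_0)$ is tight under $\PP$, and so is $u_T:=J^{-1}\Delta_T$. If $\theta_0$ is interior, then $\theta_0+u_T/\sqrt T\in\Theta$ with probability tending to one. On this event, part (ii) gives
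$$
0\leq\log\frac{L_T(\hat\theta_T)}{L_T(\theta_0+u_T/\sqrt T)}=-\frac12(\hat u_T-u_T)^\top J(\hat u_T-u_T)+o_P(1).
$$
Hence $\hat u_T-u_T\to0$ in probability under $\PP$ and, by \eqref{eq:equiv}, under $\PP^{\theta_0}_{\nu_0}$. The convergence of moments follows from \eqref{eq:subG}. \qed

\section{Application to the latent price model}
\label{se:latent}

In the model of \cite[Section 3]{NY}, the latent price $X$, measured in ticks, and the order flow $Y$ solve
\begin{equation}\label{eq:latent}
dX_t=\alpha\beta\mu(X_t)\,dt+\sigma\,dB_t,\qquad dY_t=\frac1\alpha\,dX_t+\sqrt{\bar\sigma^2-\sigma^2/\alpha^2}\,d\tilde W_t,
\end{equation}
where $\mu(x):=(x\bmod1)-1/2$, and $B$, $\tilde W$ are independent Brownian motions. The coefficient $\alpha$ measures the price impact. The coefficient $\beta$ measures the strength of a drift which repels $X$ from the midprice. The constant $\bar\sigma$ can be read from the quadratic variation of $Y$ and is treated as known. The unknown parameter $\theta=(\alpha,\beta,\sigma)$ belongs to the convex open set
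$$
\mathcal O:=\{(\alpha,\beta,\sigma)\in(0,\infty)^3:\ \sigma<\alpha\bar\sigma\}.
$$
We let $\hat\theta_T$ maximize the likelihood of $Y_{[0,T]}$ over $\Theta$. The quoted prices are not used.

\begin{theorem}\label{thm:latent}
Let $\Theta\subset\mathcal O$ be compact, let $\theta_0\in\Theta$, and let the initial laws $\nu$, $\nu_0$ be arbitrary. Then $\Theta_0=\{\theta_0\}$ and \eqref{eq:span} holds. Consequently, $\hat\theta_T\to\theta_0$ a.s., the bound \eqref{eq:subG} holds, and $J$ is invertible. If $\theta_0$ is interior to $\Theta$, then $\sqrt T(\hat\theta_T-\theta_0)\Rightarrow N(0,J^{-1})$, and $\hat\theta_T$ is asymptotically efficient among the estimators based on $Y$.
\end{theorem}

In \cite[Theorem 2]{NY}, the likelihood is maximized over a finite set on which the long-run variance of $X$ equals its true value. Taking this set as $\Theta$ recovers the consistency of that MLE, without Assumption 1 of \cite{NY}.

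\subsection{Proof of Theorem \ref{thm:latent}}

Choose a bounded convex open set $O\supset\Theta$ with $\overline O\subset\mathcal O$. The pair $(X\bmod1,\,Y/\bar\sigma)$ has the form \eqref{eq:X}--\eqref{eq:Y}, with
$$
b=\alpha\beta\mu,\qquad h=\frac{\beta\mu}{\bar\sigma},\qquad\rho=\frac{\sigma^2}{\alpha\bar\sigma},\qquad a=\sigma^2-\rho^2>0.
$$
This is case (P) of Proposition \ref{prop:classes}. It remains to verify the two identifiability conditions. We show that the second moments of $Y$ suffice for both. Put $\gamma:=\alpha\beta/\sigma^2$, so that $(\gamma,\beta,\sigma)$ are smooth coordinates on $\mathcal O$. Expectations in this subsection are taken under $\PP^\theta_{\pi_\theta}$.

\medskip
{\bf Step 1}. We compute $\EE Y_t^2$. The generator of $X\bmod1$ is $f\mapsto\frac{\sigma^2}{2\chi}(\chi f')'$, where $\chi:=e^{\gamma\mu^2}$ is continuous on the circle. The stationary process is therefore reversible. Time reversal on $[0,t]$ changes the sign of $X_t-X_0$, which is a functional of the path on the circle, and it preserves $\int_0^t\mu(X_s)\,ds$. So these two variables are orthogonal, and \eqref{eq:latent} gives
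$$
\sigma^2t=\EE(X_t-X_0)^2+\alpha^2\beta^2\,\EE\Big(\int_0^t\mu(X_s)\,ds\Big)^2.
$$
Since $\tilde W$ is independent of $X$, it follows that
\begin{equation}\label{eq:varY}
\EE Y_t^2=\bar\sigma^2t-2\int_0^t(t-s)R_\theta(s)\,ds,\qquad R_\theta(s):=\beta^2\,\EE[\mu(X_0)\mu(X_s)].
\end{equation}

\medskip
{\bf Step 2}. We expand $R_\theta$ in exponentials. In the coordinate $y=\mu(x)$, the generator is $\sigma^2(\frac12\partial_y^2+\gamma y\partial_y)$, and it commutes with the reflection $y\mapsto-y$. Its restriction to odd functions on the circle is the same operator on $(0,1/2)$ with Dirichlet boundary conditions. Multiplication by $e^{\gamma y^2/2}$ conjugates this restriction to $-\sigma^2H_\gamma$, where
$$
H_\gamma:=-\tfrac12\partial_y^2+\tfrac12(\gamma+\gamma^2y^2)\quad\text{on }L^2(0,1/2),
$$
again with Dirichlet conditions. Let $\ell_1(\gamma)<\ell_2(\gamma)<\cdots$ be the eigenvalues of $H_\gamma$, which are simple. Let $e_n$ be the normalized eigenfunctions, and put $g(y):=ye^{\gamma y^2/2}$. Then
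\begin{equation}\label{eq:R}
R_\theta(s)=\sum_{n\geq1}w_ne^{-\lambda_ns},\qquad\lambda_n:=\sigma^2\ell_n(\gamma),\qquad w_n:=\frac{\beta^2\langle g,e_n\rangle^2}{\int_0^{1/2}e^{\gamma y^2}dy}.
\end{equation}

All the weights $w_n$ are positive. Indeed, $g(0)=0$ and $-\frac12g''+\frac12(\gamma+\gamma^2y^2)g=-\gamma g$. Green's identity gives
$$
(\ell_n+\gamma)\langle g,e_n\rangle=-\tfrac12\,g(1/2)\,e_n'(1/2).
$$
The right side is nonzero, since $e_n$ and $e_n'$ cannot vanish at the same point.

By perturbation theory for simple eigenvalues \cite[Chapter VII]{Kato}, $\ell_n$ and $e_n$ are smooth in $\gamma$, and
\begin{equation}\label{eq:eig}
\ell_n(0)=2\pi^2n^2,\qquad\ell_n'(\gamma)=\frac12+\gamma\int_0^{1/2}y^2e_n^2\,dy\in\Big[\frac12,\ \frac12+\frac\gamma4\Big].
\end{equation}
Moreover, $\|\partial_\gamma e_n\|$ is at most $\|\partial_\gamma H_\gamma\|$ divided by the distance from $\ell_n$ to the other eigenvalues. By \eqref{eq:eig} and simplicity, these distances are bounded below, uniformly in $n$ and locally uniformly in $\gamma$. Thus, on $O$,
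\begin{equation}\label{eq:bounds}
w_n+|\nabla w_n|\leq C,\qquad\lambda_n\geq cn^2,\qquad|\nabla\lambda_n|\leq Cn^2.
\end{equation}

\medskip
{\bf Step 3}. We show that $\Theta_0=\{\theta_0\}$. By \eqref{eq:varY}, the stationary law of $Y$ determines $R_\theta$. Since all $w_n$ are positive, the uniqueness of the Laplace transform shows that it determines every pair $(\lambda_n,w_n)$. By \eqref{eq:eig}, $\sigma^2=\lim_n\lambda_n/(2\pi^2n^2)$. Next, $\lambda_1/\sigma^2$ determines $\gamma$, because $\ell_1$ is strictly increasing. Finally, $w_1$ determines $\beta$.

\medskip
{\bf Step 4}. We verify \eqref{eq:span}. Let $v$ be orthogonal to all $\nabla F_\phi(\theta_0)$, and denote by a dot the derivative at $\theta_0$ in the direction $v$. By Remark \ref{rem:poly}, this derivative of $\EE Y_t^2$ vanishes for every $t$. Substitute \eqref{eq:R} into \eqref{eq:varY}. By \eqref{eq:bounds}, the gradient of the $n$-th term is $O(n^{-2})$, so we may differentiate term by term:
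$$
\int_0^t(t-s)\sum_{n\geq1}\big(\dot w_n-s\,w_n\dot\lambda_n\big)e^{-\lambda_ns}\,ds=0,\qquad t>0.
$$
The series therefore vanishes for all $s>0$. Multiplying it by $e^{\lambda_1s}$ and letting $s\to\infty$, we find that $\dot\lambda_1=\dot w_1=0$. By induction, $\dot\lambda_n=\dot w_n=0$ for all $n$. In particular,
$$
2\sigma\dot\sigma\,\ell_n(\gamma)+\sigma^2\ell_n'(\gamma)\,\dot\gamma=0,\qquad n\geq1.
$$
Since $\ell_n\to\infty$ while $\ell_n'$ stays in $[\frac12,\frac12+\frac\gamma4]$, we get $\dot\sigma=0$, and then $\dot\gamma=0$. Now $\dot w_1=0$ gives $\dot\beta=0$. Hence $v=0$. \qed

\section{Appendix}

\emph{Proof of Proposition \ref{prop:classes}}. All constants below are uniform over $\theta$ in a compact neighborhood of $\overline O$.

We use the estimates of Aronson and Nash \cite{Aronson} for uniformly parabolic operators in divergence form with bounded measurable coefficients. On $\TT^d$, the fundamental solution over a time $\tau\leq1$ is at most $C\tau^{-d/2}$. For $\tau=1$ it is at least $c$. It is H\"older continuous in the starting point, with some exponent $\kappa>0$ and the constant $C\tau^{-(d+\kappa)/2}$. In a ball, the Dirichlet fundamental solution at time one is bounded below by a positive constant on compact subsets. The constants depend only on the domain and on the ellipticity and size of the coefficients. These estimates apply to any elliptic diffusion with a Lipschitz diffusion matrix and a bounded drift, since its generator can be written in divergence form.

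\medskip
{\bf Step 1}. We verify Assumption \ref{ass:erg}. In case (D), let $\mathcal L_\theta$ be the generator of $X$ and $V=e^{\epsilon|x|^2}$. Then $\mathcal L_\theta V/V\leq C-(2c\epsilon-C\epsilon^2)|x|^2$. For small $\epsilon$, this gives $\mathcal L_\theta V\leq-V+C$, and hence $P_\theta V\leq e^{-1}V+C$. In case (P), the last inequality is trivial. In both cases, Aronson's lower bound shows that, on each sublevel set of $V$, the measures $P_\theta(x,\cdot)$ dominate a nonzero measure which does not depend on $(\theta,x)$. Harris' theorem, in the form given in \cite{HM}, states that these drift and minorization conditions imply Assumption \ref{ass:erg}, with constants depending only on those in the two conditions.

\medskip
{\bf Step 2}. In case (P), we prove that $q_\theta$ exists and that, for some $\kappa'>0$,
\begin{equation}\label{eq:qbounds}
\int q_\theta(x,z)^k\,dz\leq C_k\quad(k\in\ZZ),\qquad\|q_\theta(x,\cdot)-q_\theta(\bar x,\cdot)\|_1\leq C|x-\bar x|^{\kappa'}.
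\end{equation}
We may take $\sigma=a^{1/2}$. Let $(B,Y)$ be a standard Brownian motion under $\QQ$, and let $dX=\sigma(X)\,dB+\rho\,dY$, $X_0=x$. By Girsanov's theorem, $\PP^\theta_x$ on $[0,1]$ is obtained by weighting $\QQ$ with $\cE_1$, where $\cE$ is the stochastic exponential of
$$
\int\big(\sigma^{-1}(b-\rho h)\big)(X)\cdot dB+\int h(X)\cdot dY.
$$
The integrands are bounded, so $\EE_\QQ\cE_1^k\leq C_k$ for all $k\in\ZZ$, and $\EE_\QQ|\cE_\tau-1|\leq C\sqrt\tau$.

Given $Y=y$, the process $X_t-\rho y_t$ is, under $\QQ$, a driftless diffusion with the matrix $a(\cdot+\rho y_t)$. The Aronson--Nash estimates hold for it uniformly in $y$. So the $\QQ$-law of $\xi_1$ has a density $\Gamma$ with respect to $dz$, and $c\leq\Gamma\leq C$. Thus $q_\theta(x,z)=\Gamma(z)\,\EE_\QQ[\cE_1\,|\,\xi_1=z]>0$. Jensen's inequality gives the first bound in \eqref{eq:qbounds}.

If the weight $\cE_1$ is replaced by $\cE_1/\cE_\tau$, the law of $\xi_1$ changes by at most $C\sqrt\tau$ in total variation. The new law is the image of the $\QQ$-law of $(X_\tau,Y_{[0,\tau]})$ under a Markov kernel which does not depend on $x$. The H\"older estimate therefore gives
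$$
\|q_\theta(x,\cdot)-q_\theta(\bar x,\cdot)\|_1\leq C\sqrt\tau+C|x-\bar x|^\kappa\tau^{-(d+\kappa)/2}.
$$
Optimizing over $\tau\leq1$ proves the second bound in \eqref{eq:qbounds}.

\medskip
{\bf Step 3}. We complete case (P). Suppose first that $X_0$ has a density $u_0\in L^2(\TT^d)$. Then $\int u_0(x)q_\theta(x,\cdot)\,dx$ is the value $u_1^\theta$, at time one, of the solution under $\WW$ of the Zakai equation $du=\mathcal A_\theta u\,dt+\mathcal M_\theta u\cdot dY$, where
$$
\mathcal A_\theta u:=\tfrac12\sum_{i,j}\partial_i\partial_j\big((a+\rho\rho^\top)_{ij}u\big)-\operatorname{div}(bu),\qquad\mathcal M_\theta u:=hu-\rho^\top\nabla u;
$$
see \cite{Pardoux}, \cite{RL}.\footnote{The identity for the present coefficients follows from the one for smooth coefficients by mollification in $x$. The solutions of the Zakai equation converge by the energy estimate and dominated convergence. The weights $\cE_1$ converge in $L^1$ because, for each $t>0$, the $\QQ$-densities of $X_t$ are uniformly bounded.}

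The operators $\mathcal A_\theta:H^1\to H^{-1}$ and $\mathcal M_\theta:H^1\to L^2$ are $C^\infty$ in $\theta$ in the operator norm. Since $a\geq cI$,
$$
2\langle\mathcal A_\theta u,u\rangle+\|\mathcal M_\theta u\|_2^2\leq-c\|u\|_{H^1}^2+C\|u\|_2^2.
$$
Consider the Banach space of adapted processes $u$ with $du=f\,dt+g\cdot dY$ and $u_0\in L^2$, where $u$, $f$, $g$ are square integrable in $(t,y)$ with values in $H^1$, $H^{-1}$, $L^2$, respectively. The variational existence and uniqueness theorem (\cite{Pardoux}, \cite{RL}) states that, under the above coercivity condition, the map
$$
u\mapsto(u_0,\ f-\mathcal A_\theta u,\ g-\mathcal M_\theta u)
$$
is an isomorphism from this space onto the space of all such triples $(u_0,f,g)$. It also states that $u\mapsto u_1\in L^2(dz)$ is bounded. The isomorphism is $C^\infty$ in $\theta$, and so is its inverse. Hence
\begin{equation}\label{eq:zakai}
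\|\nabla^N_\theta u_1^\theta\|_{L^2(dz)}\leq C_N\|u_0\|_2,\qquad N\geq0.
\end{equation}

We pass to a point mass by interpolation. Let $u_0$ be the uniform density on the cube of side $\varepsilon\leq1$ centered at $x$. Then $\|u_0\|_2=\varepsilon^{-d/2}$, and $\|u^\theta_1-q_\theta(x,\cdot)\|_1\leq C\varepsilon^{\kappa'}$ by \eqref{eq:qbounds}. In particular, $q_\theta(x,\cdot)$ is continuous in $\theta$ in $L^1$. Let $\mathsf D^N_v$ denote the $N$-th finite difference in $\theta$ with a small step $v$. By \eqref{eq:zakai}, with $\varepsilon=|v|^{N/d}$,
$$
\|\mathsf D^N_vq_\theta(x,\cdot)\|_1\leq C_N\big(\varepsilon^{\kappa'}+|v|^N\varepsilon^{-d/2}\big)\leq C_N|v|^{N\min(\kappa'/d,\,1/2)}.
$$

Fix an integer $r>\max(p,3)$. We have $\int|f|^{2r}\leq(\int|f|)^{1/2}(\int|f|^{4r-1})^{1/2}$ for any $f$. Together with \eqref{eq:qbounds}, this shows that $q_\theta(x,\cdot)$ is continuous in $L^{2r}$ and that, for $N$ large enough,
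$$
\|\mathsf D^N_vq_\theta(x,\cdot)\|_{2r}\leq C|v|^{3/2}.
$$
A bounded continuous real function on a ball, whose $N$-th differences are at most $C|v|^{3/2}$ for some $N\geq2$, belongs to $C^{1,1/2}$. Its norm there is controlled by $C$ and by its supremum. This is the description of H\"older--Zygmund spaces by differences (see \cite{JS}, \cite{Triebel}). Apply it to the pairings of $q_\theta(x,\cdot)$ with the unit ball of the dual of $L^{2r}$. The bounds are uniform over this ball, so the difference quotients of $q_\theta(x,\cdot)$ converge in $L^{2r}$. Thus $\theta\mapsto q_\theta(x,\cdot)\in L^{2r}$ is $C^{1,1/2}$ on $O$, uniformly in $x$. Finally,
$$
\int|s_\theta|^rq_\theta\,dz=\int|\nabla q_\theta|^rq_\theta^{1-r}\,dz\leq\|\nabla q_\theta\|_{2r}^r\Big(\int q_\theta^{2-2r}\,dz\Big)^{1/2}\leq C.
$$
This proves Assumption \ref{ass:reg} in case (P).

\medskip
{\bf Step 4}. In case (D), we prove that $q_\theta$ exists and is positive. Let $(B,Y)$ again be a standard Brownian motion under $\QQ$. Define
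$$
dX=(b-\rho h)(X)\,dt+\sigma(X)\,dB+\rho(X)\,dY,\qquad X_0=x,
$$
$$
\mathcal I:=\int_0^1h(X_t)\cdot dY_t-\frac12\int_0^1|h(X_t)|^2\,dt.
$$
Neither this equation nor \eqref{eq:X} explodes, so weighting $\QQ$ with $e^{\mathcal I}$ produces $\PP^\theta_x$ on $[0,1]$. Below, $\EE^\theta_x$ denotes the expectation under this weighted measure.

Let $\psi_t$ be the flow of smooth diffeomorphisms generated by $d\psi=\rho(\psi)\,dY$. We use Kunita's decomposition of flows \cite{Kunita}. By the It\^o--Wentzell formula, $\psi_t^{-1}(X_t)$ solves an equation driven by $dt$ and $dB$ only, with the diffusion coefficient $(\nabla\psi_t)^{-1}\sigma(\psi_t)$. The coefficients of this equation are functionals of $Y$ which are continuous in time and smooth in space. Given $Y$, this process is therefore a non-exploding and locally uniformly elliptic diffusion.

Its law at time one is the increasing limit of the laws of the processes killed on leaving large balls. By Aronson's estimates, each of these laws has a density which is positive inside the ball. So the conditional law of $X_1$ given $Y$ is equivalent to the Lebesgue measure. The law of $\xi_1$ is thus equivalent to $dz$, under $\QQ$ and hence under $\PP^\theta_x$.

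\medskip
{\bf Step 5}. We complete case (D) by Malliavin integration by parts, in the way Gobet \cite{Gobet} represents the score of a diffusion.

Under $\PP^\theta_x$, the drift of $X$ grows at most linearly, and its martingale part has a bounded quadratic variation. By Gronwall's inequality, $\sup_{t\leq1}|X_t|$ is at most $C(1+|x|)$ plus a variable with uniformly sub-Gaussian tails. For all small $\delta>0$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:weight}
\EE_\QQ e^{(1+\delta)\mathcal I}=\EE^\theta_xe^{\delta\mathcal I}\leq\Big(\EE^\theta_x\exp\Big((\delta+2\delta^2)\int_0^1|h(X_t)|^2dt\Big)\Big)^{1/2}\leq Ce^{C\delta|x|^2},
\end{equation}
where $C$ does not depend on $\delta$.

Let $\Phi_t:=\nabla_xX_t$. The derivatives of $X$ in $\theta$ and $x$, its Malliavin derivatives, and $\Phi^{-1}$ solve linear equations with bounded linear coefficients and polynomially bounded forcing terms. So $X_t$, $\Phi_t^{\pm1}$ and $\mathcal I$ are smooth functions of $\theta$ with values in each Malliavin--Sobolev space $\mathbb D^{k,l}(\QQ)$. Their norms, and those of their $\theta$-derivatives, grow at most polynomially in $x$ (see \cite{Kunita} and \cite[Chapter 2]{Nualart}).

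Let $D$ be the Malliavin derivative with respect to $B$ only, and let $D^*$ be its adjoint. Write $\partial_i:=\partial/\partial\theta_i$. We have $D_tX_1=\Phi_1\Phi_t^{-1}\sigma(X_t)$. Hence the process
$$
v^i_t:=(\sigma^\top a^{-1})(X_t)\,\Phi_t\Phi_1^{-1}\,\partial_iX_1
$$
satisfies $\int_0^1D_tX_1\,v^i_t\,dt=\partial_iX_1$.

Let $\varphi(z)=f(x')g(y)$, with $f\in C^\infty_c(\RR^d)$ and $g$ bounded and Borel. Let $G$ be any family of random variables with the smoothness just described. Since $\partial_if(X_1)=\langle Df(X_1),v^i\rangle$, integration by parts gives
\begin{align*}
\partial_i\,\EE_\QQ\big[\varphi(\xi_1)e^{\mathcal I}G\big]&=\EE_\QQ\big[\varphi(\xi_1)e^{\mathcal I}\,\mathcal H_iG\big],\\
\mathcal H_iG&:=\partial_iG+G\,\partial_i\mathcal I+D^*(Gv^i)-G\langle D\mathcal I,v^i\rangle.
\end{align*}
The differentiation and the duality are justified by \eqref{eq:weight}, as all factors other than $e^{\mathcal I}$ have moments of every order. The operator $D^*$ is continuous from $\mathbb D^{k+1,l}$ to $\mathbb D^{k,l}$. Hence $\mathcal H_iG$ is again a smooth family with polynomially growing norms.

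Put $s^i_\theta(x,z):=\EE^\theta_x[\mathcal H_i1\,|\,\xi_1=z]$. Taking $G=1$ and $G=\mathcal H_i1$, we obtain
$$
\partial_i\int\varphi\,q_\theta\,dz=\int\varphi\,s^i_\theta q_\theta\,dz,\qquad
\partial_j\int\varphi\,s^i_\theta q_\theta\,dz=\EE^\theta_x\big[\varphi(\xi_1)\,\mathcal H_j\mathcal H_i1\big].
$$
Integrate these identities along segments in $\theta$. The functions $\varphi$ determine a finite signed measure, so the integrated identities hold for all bounded Borel $\varphi$. The second one shows that $s_\theta q_\theta$ is Lipschitz in $\theta$ in $L^1(dz)$. The first one then shows that $q_\theta$ is $C^1$ in $L^1(dz)$, with gradient $s_\theta q_\theta$. Finally, Jensen's and H\"older's inequalities and \eqref{eq:weight} give
$$
\int|s^i_\theta|^rq_\theta\,dz\leq\EE_\QQ\big[e^{\mathcal I}|\mathcal H_i1|^r\big]\leq C_\delta(1+|x|)^{C_\delta}e^{C\delta|x|^2}.
$$
If $C\delta<\epsilon$, the right side is bounded by a multiple of $V(x)$. This proves Assumption \ref{ass:reg} in case (D). \qed

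\end{document}
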